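# The phase transition for sample canonical correlations by bidiagonalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Hu, Pan and Zhou found the almost sure limits of the largest sample canonical correlations of two high-dimensional Gaussian vectors whose cross-covariance has finite rank. We give a short proof that uses no limit theorem of random matrix theory, not even for the null case. A Gram–Schmidt procedure and the chi-square tail bound reduce the problem to one deterministic bidiagonal matrix per population correlation. Its least singular value is bounded below by the AM–GM inequality and above by a geometric test vector. The same proof allows rank $o(n)$.

## 1. Introduction

Let $(\mathbf x,\mathbf y)\in\mathbb R^p\times\mathbb R^q$ be jointly Gaussian, with invertible covariance matrices $\Sigma_{xx}$ and $\Sigma_{yy}$. Let $r_1\ge r_2\ge\cdots$ be the eigenvalues of $\Sigma_{xx}^{-1}\Sigma_{xy}\Sigma_{yy}^{-1}\Sigma_{yx}$. They lie in $[0,1]$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the sample version $S_{xx}^{-1}S_{xy}S_{yy}^{-1}S_{yx}$, formed from $n$ independent observations. Throughout,
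$$
p/n\to c_1,\qquad q/n\to c_2,\qquad 0<c_2\le c_1,\qquad c_1+c_2<1 .
$$
Put $a=\sqrt{(1-c_1)(1-c_2)}$ and $b=\sqrt{c_1c_2}$, so that $a>b$. Define
$$
r_c=\frac ba,\qquad d_+=1-(a-b)^2=c_1+c_2-2c_1c_2+2ab,
$$
$$
\gamma(r)=r\Big(1-c_1+\frac{c_1}r\Big)\Big(1-c_2+\frac{c_2}r\Big)=1-(1-r)\Big(a^2-\frac{b^2}r\Big). \tag{1}
$$

**Theorem A** (Bao, Hu, Pan and Zhou [1]). *Suppose that $c_1\ne c_2$, and that the rank of $\Sigma_{xy}$ and the $r_i$ do not depend on $n$. For each fixed $i$, almost surely, $\lambda_i\to\gamma(r_i)$ if $r_i>r_c$, and $\lambda_i\to d_+$ if $0\le r_i\le r_c$.*

In [1], $d_+$ is called $d_r$, and $r_c$ is written as $(b^2+ab)/(a^2+ab)$.

Set $\Gamma(r)=\gamma(\max(r,r_c))$. By (1), $\Gamma$ is continuous and nondecreasing on $[0,1]$, and equals $d_+$ on $[0,r_c]$. We prove the following.

**Theorem 1.** *Suppose that $\operatorname{rank}\Sigma_{xy}\le k$, where $1\le k=o(n)$. The $r_i\in[0,1]$ may depend on $n$. For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,*
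$$
\mathbb P\Big(\max_{i\le k}|\lambda_i-\Gamma(r_i)|>\varepsilon\Big)\le e^{-cn}.
$$

Theorem A follows by taking $k=\max(i,\operatorname{rank}\Sigma_{xy})$ and applying the Borel–Cantelli lemma.

### Previous proofs

In the null case $\Sigma_{xy}=0$, Wachter [13] found the limiting spectral distribution and Johnstone [7] analysed the largest eigenvalue.

The proof in [1] takes the null results as input and derives a determinant equation of size $k^2+2k$. It finds the limit of this equation using R-transforms, martingale concentration and Montel's theorem, and concludes with Rouché's theorem. The journal version [2] adds fluctuation results.

Ma and Yang [9] and Yang [14] treat non-Gaussian data using local laws for resolvents. Zhang, Hou, Bai and Hu [15] recover the limits of simple outliers from a theory of spiked noncentral Fisher matrices, which also allows a bulk of nonzero population correlations.

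The most direct earlier proof I know is that of Bykhovskaya and Gorin [4], who prove convergence in probability and also describe the canonical variables; see also their review [5]. They derive an exact equation for the effect of adding one vector to each of two subspaces, and analyse it using the Wachter law and the null edge. Recent work on canonical directions [10] quotes Theorem A from [2].

### What is new

All these proofs rest on resolvent or Stieltjes transform asymptotics and on earlier spectral limit theorems. The proof below uses neither. It needs only the min–max principle, rotation invariance and the chi-square tail bound, and it yields the null edge as the special case $r_i=0$. Repeated and critical correlations need no separate treatment. Theorem 1 also extends Theorem A to growing rank and to $c_1=c_2$, with an exponential probability bound. We do not treat fluctuations or non-Gaussian data.

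The method builds on known ideas. Trotter [12] and Silverstein [11] studied Gaussian matrices through tridiagonal and bidiagonal forms with nearly deterministic entries. Killip and Nenciu [8] and Edelman and Sutton [6] found such forms for the Jacobi ensemble, which is our null case. Bloemendal and Virág [3] used band forms of spiked Wishart and Wigner matrices in which the spikes affect only one corner.

Our reduction is a block version of the Jacobi model, started at the span of the correlated $\mathbf x$-variables. With this starting point, the population correlations enter a single block. To my knowledge, this has not been used to prove Theorem A before.

## 2. Preliminaries

A prime denotes transpose, $[A]$ is the column span of $A$, and $P_Z$ is the orthogonal projection onto $Z$. A *frame* is a matrix with $k$ orthonormal columns. A random subspace is *uniform* in a Euclidean space $H$ if its law is invariant under the orthogonal group of $H$. Singular values are listed in increasing order, $\sigma_1\le\sigma_2\le\cdots$.

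Write $A\approx B$ if for each $\varepsilon>0$ there is $c>0$ such that $\mathbb P(\|A-B\|>\varepsilon)\le e^{-cn}$ for all large $n$. Here $\|\cdot\|$ is the operator norm. For indexed families, the bound is required to be uniform in the index. We use two elementary facts.

**(F1)** *If $G$ is a $d\times k$ matrix of independent standard Gaussians and $d\le n$, then $G'G/n\approx(d/n)I$.*

Indeed, for a unit vector $v$, the variable $\|Gv\|^2$ is $\chi^2_d$. Chernoff's bound gives $\mathbb P(|\chi_d^2-d|>\varepsilon n)\le2e^{-\varepsilon^2n/8}$ for $0<\varepsilon\le1$. Take a union bound over a $1/4$-net of the sphere with at most $9^k=e^{o(n)}$ points. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on this net.

**(F2)** *If $A,B$ are symmetric with spectra in $[0,1]$ and $A\approx B$, then $A^{1/2}\approx B^{1/2}$.*

To see this, approximate $\sqrt x$ uniformly on $[0,1]$ by a polynomial.

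### The geometric model

Subtracting the sample mean is equivalent in law to using $n-1$ observations of mean zero. So we use mean-zero data and uncentred sample covariances. By symmetry we may take $q\le p$.

The $\lambda_i$ are unchanged by separate invertible linear maps of $\mathbf x$ and $\mathbf y$. Whiten both vectors and take a singular value decomposition of $\Sigma_{xy}$. The vectors in $\mathbb R^n$ that record the observations of each coordinate are then $y_1,\dots,y_q$ and
$$
x_i=\sqrt{r_i}\,y_i+\sqrt{1-r_i}\,w_i\quad(i\le k),\qquad x_i=w_i\quad(k<i\le p), \tag{2}
$$
where all the $y_i$ and $w_i$ are independent standard Gaussian vectors.

Let $\mathcal X$ and $\mathcal Y$ be the spans of the $x_i$ and of the $y_i$. The numbers $\lambda_1,\dots,\lambda_q$ are the eigenvalues of the quadratic form $\|P_{\mathcal X}y\|^2$ on $\mathcal Y$. Therefore
$$
1-\lambda_i=\sigma_i\big(P_{\mathcal X^\perp}|_{\mathcal Y}\big)^2. \tag{3}
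$$

*We may assume that $q=mk$ for an integer $m$, and that $p\ge q+k$.* By min–max, $\lambda_i$ can only increase when $\mathcal X$ or $\mathcal Y$ is enlarged. Let $q_0=k\lfloor q/k\rfloor$. Deleting or appending variables of index greater than $k$ squeezes $\lambda_i$ between its values for the dimensions $(p,q_0-k)$ and $(p+2k,q_0+k)$. Both pairs have the required form and the same limits $c_1,c_2$. Note that $m\to\infty$.

*We may assume that every $r_i<1$.* For fixed $n$, the $\lambda_i$ in model (2) are almost surely continuous at any given $(r_1,\dots,r_k)$, because the $x_i$ are almost surely linearly independent. Replace $r_i$ by $\min(r_i,1-\eta_n)$, where $\eta_n\downarrow0$ so fast that, with probability at least $1-e^{-n}$, no $\lambda_i$ moves by more than $1/n$. Since $\Gamma$ is continuous, this does not affect the assertion.

## 3. Reduction to a deterministic matrix

For $0\le t\le c_2$, which implies $t<1/2$, define
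$$
\alpha(t)=\frac{\sqrt{(1-c_1-t)(1-c_2-t)}}{1-2t},\qquad
\beta(t)=\frac{\sqrt{(c_1-t)(c_2-t)}}{1-2t}.
$$
Put $t_j=c_2(j-1)/m$, $a_j=\alpha(t_j)$ and $b_j=\beta(t_j)$. Thus $a_1=a$ and $b_1=b$. Let
$$
L(r)=\begin{pmatrix}
a_1\sqrt{1-r}&b_1&&\\
&a_2&\ddots&\\
&&\ddots&b_{m-1}\\
&&&a_m
\end{pmatrix}.
$$

**Proposition 2.** *The map $P_{\mathcal X^\perp}|_{\mathcal Y}$ has the same singular values as a random $q\times q$ matrix $B$ satisfying $B\approx L(r_1)\oplus\cdots\oplus L(r_k)$.*

The proof repeats the following Gram–Schmidt step.

**Lemma 3.** *Let $E$ be a frame in a Euclidean space $H$, and let $Z\subset H$ be a subspace. Suppose that*
$$
C=(E'P_ZE)^{1/2}\quad\text{and}\quad S=(I-C^2)^{1/2}
$$
*are invertible. Put $F=P_ZEC^{-1}$, $E^+=(F-EC)S^{-1}$ and $Z^+=Z\cap[E]^\perp$.*

*(a) $F$ and $E^+$ are frames, $E'E^+=0$, and*
$$
F=EC+E^+S,\qquad Z=[F]\oplus Z^+,\qquad Z^+\subset[E,E^+]^\perp,
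$$
*where the direct sum is orthogonal.*

*(b) Suppose that $Z$ is random, of fixed dimension, and that its law is invariant under the orthogonal maps of $H$ fixing $E$. Then, given $(C,E^+)$, the subspace $Z^+$ is uniform in $[E,E^+]^\perp$.*

*Proof.* (a) We have $F'F=I$ and $E'F=C$. Hence $F-EC$ is orthogonal to $E$ and has Gram matrix $S^2$. For $z\in Z$ we have $F'z=C^{-1}E'z$, so $Z^+=Z\cap[F]^\perp$. Being orthogonal to $E$ and $F$, this space is orthogonal to $E^+$.

(b) Let $O$ be Haar distributed among the orthogonal maps fixing $E$, independently of $Z$. Replacing $Z$ by $OZ$ preserves its law and turns $(C,E^+,Z^+)$ into $(C,OE^+,OZ^+)$. Given $Z$ and $OE^+$, the map $O$ restricts to a uniformly random isometry from $[E,E^+]^\perp$ onto $[E,OE^+]^\perp$. So $OZ^+$ is conditionally uniform in the latter space. ∎

*Proof of Proposition 2.*

**Step 1: iteration.** Let $U=(x_1,\dots,x_k)$, and start with
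$$
E_1=U(U'U)^{-1/2},\qquad Z_1=\mathcal Y,\qquad Z_2=\mathcal X^\perp .
$$
Write $H_s=[E_1,\dots,E_{s-1}]^\perp$, with $H_1=\mathbb R^n$. For $s=1,\dots,2m$, apply Lemma 3 to $(H_s,E_s,Z_s)$. Call the output $C_s$, $S_s$, $F_s$ and
$$
E_{s+1}=E_s^+,\qquad Z_{s+2}=Z_s^+\subset H_{s+2}.
$$
Thus we split off $k$ dimensions from $\mathcal Y$ and from $\mathcal X^\perp$ in turn. For $1\le j\le m$, the dimensions are as follows.

| $s$ | $\dim H_s$ | $\dim Z_s$ | $\dim H_s-\dim Z_s$ |
|---|---|---|---|
| $2j-1$ | $n-(2j-2)k$ | $q-(j-1)k$ | $n-q-(j-1)k$ |
| $2j$ | $n-(2j-1)k$ | $n-p-(j-1)k$ | $p-jk$ |

For large $n$, all these dimensions are at least $k$, and $\dim H_s/n\ge 1-2q/n$ is bounded away from zero.

Let $\mathcal F_s$ be generated by $U$, $C_1,\dots,C_{s-1}$ and $E_1,\dots,E_s$. We claim:

> Given $\mathcal F_s$, the subspaces $Z_s$ and $Z_{s+1}$ are independent, and $Z_{s+1}$ is uniform in $H_{s+1}$. For $s\ge2$, $Z_s$ is uniform in $H_s$. For $s=1$, its law is invariant under the orthogonal maps fixing $E_1$.

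Given $U$, the $y_i$ are independent Gaussian vectors with means in $[E_1]$ and scalar covariance matrices. Also, $x_{k+1},\dots,x_p$ are standard Gaussian vectors independent of $U$ and the $y_i$. This proves the claim for $s=1$.

Suppose the claim holds for $s$. Given $\mathcal F_s$, the triple $(C_s,E_{s+1},Z_{s+2})$ is a function of $Z_s$, so it is independent of $Z_{s+1}$. Hence, given $\mathcal F_{s+1}$, the subspace $Z_{s+1}$ is still uniform and is independent of $Z_{s+2}$. The latter is uniform in $H_{s+2}$ by Lemma 3(b). This is the claim for $s+1$.

Each step requires $C_s$ and $S_s$ to be invertible, that is, $[E_s]$ must meet both $Z_s^\perp$ and $Z_s$ trivially. This holds almost surely, because $Z_s$ has dimension and codimension at least $k$ and the subspaces are in general position. Indeed, for $s\ge2$ the subspace $Z_s$ is uniform. For $s=1$, the matrix $U$ has a density given the $y_i$, since every $r_i<1$.

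**Step 2: the matrix.** By Lemma 3(a),
$$
\mathcal Y=[F_1]\oplus[F_3]\oplus\cdots\oplus[F_{2m-1}],\qquad
\mathcal X^\perp=[F_2]\oplus[F_4]\oplus\cdots\oplus[F_{2m}]\oplus Z_{2m+2}.
$$
Here $F_s=E_sC_s+E_{s+1}S_s$, and the frames $E_s$ are mutually orthogonal. The space $Z_{2m+2}$ is orthogonal to all of them, hence to $\mathcal Y$. So $P_{\mathcal X^\perp}|_{\mathcal Y}$ is represented by the block matrix $B=(F_{2j}'F_{2l-1})_{j,l\le m}$. Its only nonzero blocks are
$$
B_{jj}=C_{2j}S_{2j-1},\qquad B_{j,j+1}=S_{2j}C_{2j+1}. \tag{4}
$$

**Step 3: the blocks concentrate.** Let $s\ge2$, $N=\dim H_s$ and $d=\dim Z_s$. By rotation invariance, the law of $C_s^2$ is unchanged if we fix the subspace and make the frame uniformly random. So $C_s^2$ has the law of
$$
(G'G)^{-1/2}\,G_0'G_0\,(G'G)^{-1/2},
$$
where $G$ is an $N\times k$ standard Gaussian matrix and $G_0$ consists of its first $d$ rows. By (F1), $C_s^2\approx(d/N)I$. Since $(j-1)k/n=t_j+o(1)$ uniformly in $j$, the table gives, for all steps except $s=1$,
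$$
\begin{aligned}
C_{2j-1}^2&\approx\frac{c_2-t_j}{1-2t_j}I,& S_{2j-1}^2&\approx\frac{1-c_2-t_j}{1-2t_j}I,\\
C_{2j}^2&\approx\frac{1-c_1-t_j}{1-2t_j}I,& S_{2j}^2&\approx\frac{c_1-t_j}{1-2t_j}I.
\end{aligned}
$$

For $s=1$, put $R=\operatorname{diag}(r_1,\dots,r_k)$ and $W=(w_1,\dots,w_k)$. By (2), $P_{\mathcal Y^\perp}U=P_{\mathcal Y^\perp}W(I-R)^{1/2}$. The matrix $W$ is independent of $\mathcal Y$, so (F1) gives $W'P_{\mathcal Y^\perp}W/n\approx(1-c_2)I$. It also gives $U'U/n\approx I$. Therefore
$$
S_1^2=E_1'P_{\mathcal Y^\perp}E_1\approx(1-c_2)(I-R).
$$

Take square roots by (F2) and substitute in (4), using $t_{j+1}-t_j\to0$. We obtain
$$
B_{11}\approx a_1(I-R)^{1/2},\qquad B_{jj}\approx a_jI\quad(j\ge2),\qquad B_{j,j+1}\approx b_jI .
$$
A block bidiagonal matrix has norm at most twice the largest norm of its blocks. A union bound over the fewer than $2m\le n$ blocks therefore gives the approximation for the whole of $B$. All the approximating blocks are diagonal, so a permutation of the coordinates turns the approximating matrix into $\bigoplus_iL(r_i)$. ∎

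## 4. The deterministic matrix

**Lemma 4.** *As $m\to\infty$, uniformly in $r\in[0,1]$,*
$$
\sigma_1(L(r))^2=1-\Gamma(r)+o(1),\qquad \sigma_2(L(r))^2\ge1-\Gamma(0)-o(1).
$$

*Proof.* Fix $r<1$, and put
$$
\bar r=\max(r,r_c),\qquad \theta=\frac{b}{a\bar r}\in(0,1],\qquad g=1-\Gamma(r).
$$
By (1),
$$
g=(1-\bar r)\,a(a-b\theta)=a^2+b^2-ab(\theta+\theta^{-1}). \tag{5}
$$
For $v\in\mathbb R^m$, set $u_1=\sqrt{1-r}\,v_1$, $u_j=v_j$ for $2\le j\le m$, and $u_{m+1}=0$. Then
$$
\|L(r)v\|^2=\sum_{j=1}^m(a_ju_j+b_ju_{j+1})^2 .
$$

*Lower bound.* The identities
$$
\alpha-\beta=\frac{1-c_1-c_2}{\sqrt{(1-c_1-t)(1-c_2-t)}+\sqrt{(c_1-t)(c_2-t)}},\qquad
(4\alpha\beta)^2=\prod_{i=1}^2\Big(1-\frac{(1-2c_i)^2}{(1-2t)^2}\Big)
$$
show that on $[0,c_2]$ the function $\alpha-\beta$ is positive and increasing, while $\alpha\beta$ is nonincreasing. Hence
$$
V:=\alpha^2+\beta^2-\alpha\beta(\theta+\theta^{-1})=(\alpha-\beta)^2-\alpha\beta\,\frac{(1-\theta)^2}{\theta}
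$$
satisfies $V(t)\ge V(0)=g$.

The inequality $2xy\ge-\theta x^2-y^2/\theta$ gives
$$
\|L(r)v\|^2\ge\sum_{j=1}^m\Big[(a_j^2-a_jb_j\theta)\,u_j^2+(b_j^2-a_jb_j/\theta)\,u_{j+1}^2\Big].
$$
On the right, the coefficient of $v_1^2$ is $(1-r)a(a-b\theta)$, which is at least $g$ by (5). For $j\ge2$, the coefficient of $v_j^2$ is $V(t_j)+o(1)$, uniformly in $j$, since $\alpha$ and $\beta$ are uniformly continuous. Thus $\sigma_1(L(r))^2\ge g-o(1)$.

*Upper bound.* Fix $\ell\ge2$. Choose $v$ so that $u_j=(-\theta)^{j-1}$ for $j\le\ell$ and $u_j=0$ for $j>\ell$. For fixed $j$ we have $a_j\to a$ and $b_j\to b$. So, as $m\to\infty$,
$$
\frac{\|L(r)v\|^2}{\|v\|^2}\longrightarrow
\frac{(a-b\theta)^2\sum_{j=0}^{\ell-2}\theta^{2j}+a^2\theta^{2\ell-2}}{(1-r)^{-1}+\sum_{j=1}^{\ell-1}\theta^{2j}} .
$$
Now let $\ell\to\infty$. If $r\le r_c$, then $\theta=1$ and the right side tends to $(a-b)^2=g$. If $r>r_c$, then $\theta<1$ and $r\theta=b/a$, so it tends to
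$$
\frac{(1-r)(a-b\theta)^2}{1-r\theta^2}=(1-r)\,a(a-b\theta)=g .
$$
Hence $\sigma_1(L(r))^2\to1-\Gamma(r)$ for every $r<1$.

*Uniformity.* Since $\|L(r)-L(\tilde r)\|\le|\sqrt{1-r}-\sqrt{1-\tilde r}|$, the functions $r\mapsto\sigma_1(L(r))$ are equicontinuous on $[0,1]$. As $\Gamma$ is continuous, the convergence holds uniformly on $[0,1]$.

*The second singular value.* The matrices $L(r)$ and $L(0)$ agree on the hyperplane $v_1=0$. By min–max, $\sigma_2(L(r))\ge\sigma_1(L(0))$, and the first assertion applies with $r=0$. ∎

The proof shows where the threshold comes from: the test vector $\big((-r_c/r)^j\big)_{j\ge0}$ is square-summable exactly when $r>r_c$.

## 5. Proof of Theorem 1

By Lemma 4, the squared singular values of $\bigoplus_iL(r_i)$ consist of the $k$ numbers $1-\Gamma(r_i)+o(1)$, together with others that are all at least $1-\Gamma(0)-o(1)$. Since
$$
1-\Gamma(r_1)\le\cdots\le1-\Gamma(r_k)\le1-\Gamma(0),
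$$
the $i$th smallest is $1-\Gamma(r_i)+o(1)$, uniformly in $i\le k$.

By min–max, each singular value is $1$-Lipschitz in the operator norm. Proposition 2 and (3) therefore give $\max_{i\le k}|\lambda_i-\Gamma(r_i)|\approx0$, which is the assertion. ∎

## References

1. Z. Bao, J. Hu, G. Pan and W. Zhou, *Canonical correlation coefficients of high-dimensional normal vectors: finite rank case*, arXiv:1407.7194 (2014).
2. Z. Bao, J. Hu, G. Pan and W. Zhou, *Canonical correlation coefficients of high-dimensional Gaussian vectors: finite rank case*, Ann. Statist. 47 (2019); arXiv:1704.02408.
3. A. Bloemendal and B. Virág, *Limits of spiked random matrices I*, Probab. Theory Related Fields 156 (2013); *II*, Ann. Probab. 44 (2016).
4. A. Bykhovskaya and V. Gorin, *High-dimensional canonical correlation analysis*, arXiv:2306.16393.
5. A. Bykhovskaya and V. Gorin, *Canonical correlation analysis: review*, arXiv:2411.15625.
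6. A. Edelman and B. Sutton, *The beta-Jacobi matrix model, the CS decomposition, and generalized singular value problems*, Found. Comput. Math. 8 (2008).
7. I. Johnstone, *Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy–Widom limits and rates of convergence*, Ann. Statist. 36 (2008).
8. R. Killip and I. Nenciu, *Matrix models for circular ensembles*, Int. Math. Res. Not. (2004); arXiv:math/0410034.
9. Z. Ma and F. Yang, *Sample canonical correlation coefficients of high-dimensional random vectors with finite rank correlations*, arXiv:2102.03297.
10. Z. Pu, X. Zhang and J. Hu, *Asymptotic theory for sample canonical direction alignment in high-dimensional spiked CCA*, arXiv:2606.09153.
11. J. Silverstein, *The smallest eigenvalue of a large dimensional Wishart matrix*, Ann. Probab. 13 (1985).
12. H. Trotter, *Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szegő*, Adv. Math. 54 (1984).
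13. K. Wachter, *The limiting empirical measure of multiple discriminant ratios*, Ann. Statist. 8 (1980).
14. F. Yang, *Limiting distribution of the sample canonical correlation coefficients of high-dimensional random vectors*, arXiv:2103.08014.
15. X. Zhang, Z. Hou, Z. Bai and J. Hu, *Spiked eigenvalues of noncentral Fisher matrix with applications*, arXiv:2104.04734.
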